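\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sphere}{\mathbb{S}^{N-1}}
\newcommand{\cone}{\Sigma_D}
\newcommand{\haus}{\mathcal{H}^{N-1}}
\newcommand{\Gz}{\Gamma_{0,\Omega}}
\newcommand{\Greg}{\Gamma^*_{0,\Omega}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Per}{Per}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Symmetry breaking in cones of arbitrary aperture]{Symmetry breaking for the first eigenvalue of the Laplacian in cones of arbitrary aperture}
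\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We minimize the first mixed eigenvalue of the Laplacian among subsets of given measure of the cone over a smooth domain $D\subset\sphere$. Non-radial minimizers, which solve an overdetermined problem, were known to exist when $D$ covers less than half of the sphere and its first non-zero Neumann eigenvalue $\mu_1$ is below $N-1$. We weaken both hypotheses. Whatever the value of $\mu_1$, the spherical sector can be optimal only if $D$ lies in a hemisphere and has intrinsic diameter at most $\pi$. Non-radial minimizers exist whenever $D$ covers exactly half of the sphere and is not a hemisphere, and for every larger $D$ whose boundary has a non-flat point of nonnegative mean curvature. These thresholds are sharp. For simply connected $D\subset\mathbb S^2$ with $\mu_1<2$, a non-radial minimizer exists if and only if the complement of the cone is not convex.
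\end{abstract}

\maketitle

\section{Introduction}

Fix $N\ge3$ and a connected open set $D\subset\sphere$ with smooth nonempty boundary, and write $\cone=\{rq: r>0,\ q\in D\}$. The boundary of a domain $\Omega\subset\cone$ splits into $\Gz=\partial\Omega\cap\cone$ and $\Gamma_\Omega=\partial\Omega\cap\partial\cone$. We look for bounded domains with $\haus(\Gamma_\Omega)>0$ on which the problem
\begin{equation}\label{eq:overdet}
\left\{
\begin{array}{rcll}
-\Delta u&=&\lambda_1(\Omega)u&\quad\text{in }\Omega\\
u&=&0&\quad\text{on }\Gz\\
\partial_\nu u&=&0&\quad\text{on }\Gamma_\Omega\setminus\{O\}\\
\partial_\nu u&=&\text{constant}&\quad\text{on }\Gz
\end{array}
\right.
\end{equation}
has a positive solution. Here $\lambda_1(\Omega)$ is the lowest eigenvalue of the mixed problem given by the first three lines. The last line is the optimality condition for
\begin{equation}\label{eq:min}
\inf\{\lambda_1(\Omega):\ \Omega\subset\cone\text{ quasi-open},\ |\Omega|=m\}.
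\end{equation}

The sector $\Omega_D=\cone\cap B_1(O)$ always solves \eqref{eq:overdet}. In a convex cone it also solves \eqref{eq:min}, by the isoperimetric inequality of Lions and Pacella \cite{LP}. Let $\mu_1=\mu_1(D)$ be the first non-zero Neumann eigenvalue of $D$. Afonso \cite[Theorem 6.4]{A} recently proved that \eqref{eq:min} has a non-radial minimizer, and hence \eqref{eq:overdet} a non-radial solution, if
\begin{equation}\label{eq:old}
\haus(D)<\tfrac12\haus(\sphere)\qquad\text{and}\qquad\mu_1<N-1 .
\end{equation}
Iacopetti, Pacella and Weth \cite{IPW} had obtained the corresponding results for the torsional energy and the perimeter under the same two hypotheses. This leaves two questions. The first is whether the restriction on the measure is needed. The second, prompted by a suggestion in the introduction of \cite{A}, is whether $\mu_1$ decides the optimality of the sector, as it decides its stability.

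Our results are as follows.

\begin{enumerate}[label=\roman*)]
\item Theorem \ref{thm:hemisphere} shows that if $\Omega_D$ is a minimizer and $D$ is not a hemisphere, then $\overline D$ lies in an open hemisphere and has intrinsic diameter less than $\pi$. This excludes domains with arbitrarily large $\mu_1$ (Proposition \ref{prop:largemu}), so the second question has a negative answer. The same holds for the perimeter.

\item Theorem \ref{thm:existence} gives minimizers in cones of any aperture, under a curvature condition at a single point of $\partial D$. Proposition \ref{prop:convex} determines all minimizers outside a convex cone.

\item In Section \ref{sec:qual} we show that the minimizers we obtain are not radial about any point. We also show that minimizers need not be unique, which answers a question in \cite[Remark 6.6]{A}.

\item Our main result, Theorem \ref{thm:main}, gives non-radial minimizers and non-radial solutions of \eqref{eq:overdet} in each of the following cases:
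\begin{itemize}
\item $D$ covers less than half of the sphere, and either $\mu_1<N-1$, or $\overline D$ lies in no open hemisphere, or its intrinsic diameter is at least $\pi$;
\item $D$ covers exactly half of the sphere and is not a hemisphere;
\item $D$ covers more than half of the sphere, and $\partial D$ has a non-flat point of nonnegative mean curvature.
\end{itemize}

\item Theorem \ref{thm:sharp} answers the first question for minimizers. The condition $\mu_1<N-1$ alone does not always give a minimizer, but it gives a non-radial one for an open dense set of domains. For simply connected $D\subset\mathbb S^2$, the exceptions are exactly the complements of convex cones.
\end{enumerate}

We do not decide whether \eqref{eq:overdet} has non-radial solutions that are not minimizers in the remaining cones; see Remark \ref{rem:open}.

Several ingredients have precedents. The compactness criterion, the instability criterion and the regularity of minimizers are taken from \cite{A}. For the perimeter, Ritor\'e and Rosales \cite{RR} proved existence when $D$ covers at most half of the sphere or the cone has a local supporting hyperplane. Clapp and Pacella \cite{CP} used a point of convexity for the critical Sobolev quotient. The first-order effect of the mean curvature on the mixed eigenvalue of a small half-ball was computed by Mazzoleni, Pellacci and Verzini \cite{MPV}; we add a second-order argument for points where the mean curvature vanishes. Nonexistence outside unbounded strictly convex planar sets is due to Buttazzo and Velichkov \cite[Proposition 5.1]{BV}, and our version is a direct consequence of \cite{CGR,FM}.

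The main new ingredient is Theorem \ref{thm:hemisphere}, which is a statement of Myers type. Bakry and Ledoux \cite{BaL} derived a diameter bound from a sharp Sobolev inequality. The idea of testing a sharp inequality with functions of the distance to control volume growth is found in Ledoux \cite{L}; see Krist\'aly \cite{K} for Faber--Krahn inequalities. In our situation the leading term of the volume growth carries no information, because it is the same for balls with any centre. We determine the sign of the next term by integrating the Faber--Krahn inequality over all scales.

Section \ref{sec:prelim} fixes notation and states the results we quote. Section \ref{sec:sector} deals with the sector, Section \ref{sec:existence} with existence, and Section \ref{sec:qual} with symmetry and uniqueness. The main theorems are assembled in Section \ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

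\subsection{Notation}
A \emph{smooth domain} $D\subset\sphere$ is the interior of a compact connected smooth $(N-1)$-dimensional submanifold with nonempty boundary. We write $\sigma$ for surface measure, $\omega_N=|B_1|$, and
\[
\theta_D=\frac{\sigma(D)}{N\omega_N}\in(0,1).
\]
The intrinsic distance $\dist_D(e,q)$ is the infimum of the lengths of curves joining $e$ to $q$ in $\overline D$. Its maximum over $\overline D\times\overline D$ is denoted by $\diam D$.

Let $\kappa_1,\dots,\kappa_{N-2}$ be the principal curvatures of $\partial D$ in $\sphere$, with the sign that makes them positive for caps smaller than a hemisphere, and let $H=\sum_i\kappa_i$. A point of $\partial D$ is \emph{flat} if all the $\kappa_i$ vanish there.

Let $j^2$ be the first Dirichlet eigenvalue of $B_1$, and $U(|x|)$ the positive eigenfunction with $U'(1)=-1$, extended by zero. Then $U'<0$ in $(0,1]$ and
\begin{equation}\label{eq:U}
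-(s^{N-1}U')'=j^2s^{N-1}U\ \text{ in }(0,1),\qquad \int_0^1U'^2s^{N-1}\,ds=j^2\int_0^1U^2s^{N-1}\,ds=\frac12 ,
\end{equation}
the last equality being Rellich's identity.

\subsection{The Faber--Krahn constant of a cone}
For a quasi-open $\Omega\subset\cone$ of finite positive measure, $H^1_0(\Omega;\cone)$ consists of the functions in $H^1(\cone)$ that vanish quasi-everywhere outside $\Omega$. The minimum of the Rayleigh quotient on this space is $\lambda_1(\Omega)$, and $u_\Omega$ denotes a nonnegative eigenfunction of unit $L^2$ norm. The Neumann condition is always meant in this variational sense. Set
\[
\F(\Omega)=\frac{\lambda_1(\Omega)^{N/2}|\Omega|}{j^N\omega_N},\qquad \Theta_D=\inf_\Omega\F(\Omega).
\]
Since $\F$ is invariant under dilations, the solutions of \eqref{eq:min} are the minimizers of $\F$ of measure $m$. We identify a minimizer $\Omega$ with $\{u_\Omega>0\}$. A half-ball resting on a flat part of $\partial\cone$ has $\F=1/2$, and $\F(\Omega_D)=\theta_D$. Thus $\Theta_D\le\theta_D$, with equality exactly when the sector is a minimizer. By definition,
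\begin{equation}\label{eq:FK}
\int_{\cone}|\nabla w|^2\,dx\ge j^2\Big(\frac{\Theta_D\omega_N}{V}\Big)^{2/N}\int_{\cone}w^2\,dx
\qquad\text{if }w\in H^1(\cone),\ |\{w\ne0\}|\le V .
\end{equation}

In this notation, the results of \cite{A} that we use are the following.

\begin{theorem}[\cite{A}]\label{thm:A}
Let $D\subset\sphere$ be a smooth domain, $N\ge3$.
\begin{enumerate}[label=(\roman*)]
\item If $\mu_1<N-1$, then $\Theta_D<\theta_D$.
\item We have $0<\Theta_D\le1/2$. If $\Theta_D<1/2$, then $\F$ has a minimizer.
\item Every minimizer $\Omega$ is bounded, open and connected, and $u_\Omega$ is locally Lipschitz in $\cone$. The regular part $\Greg$ of $\Gz$ is an analytic hypersurface, $\haus(\Gz\setminus\Greg)=0$, and in the classical sense
\[
\partial_\nu u_\Omega=-\sqrt{2\lambda_1(\Omega)/(N|\Omega|)}\quad\text{on }\Greg .
\]
\end{enumerate}
\end{theorem}

Part (i) follows from \cite[Theorem 3.16]{A}. Part (ii) is \cite[Lemma 4.3, Proposition 4.4, Theorem 4.6]{A}, and part (iii) is \cite[Propositions 5.7--5.10, Theorem 6.1]{A}. None of these restricts $\theta_D$.

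\subsection{Symmetrization}
The next fact is classical; see \cite{PT}.

\begin{lemma}\label{lem:symm}
Let $\vartheta>0$, and suppose that every $E\subset\cone$ of finite measure satisfies
\begin{equation}\label{eq:iso}
\Per(E;\cone)\ge N(\vartheta\omega_N)^{1/N}|E|^{1-1/N}.
\end{equation}
Then $\Theta_D\ge\vartheta$. If $\F(\Omega)=\vartheta$, then $\{u_\Omega>t\}$ gives equality in \eqref{eq:iso} for a.e.\ $t\in(0,\sup u_\Omega)$.
\end{lemma}

\begin{proof}
Put $u=u_\Omega$ and $v(t)=|\{u>t\}|$. Let $u^*$ be the radially decreasing function on $\R^N$ with $|\{u^*>t\}|=v(t)/\vartheta$. The coarea proof of the P\'olya--Szeg\H o inequality gives
\[
\int_{\cone}|\nabla u|^2\ge\int_0^{\sup u}\frac{\Per(\{u>t\};\cone)^2}{-v'(t)}\,dt
\ge\int_0^{\sup u}\frac{N^2(\vartheta\omega_N)^{2/N}v^{2-2/N}}{-v'(t)}\,dt=\vartheta\int_{\R^N}|\nabla u^*|^2 .
\]
Also $\int u^2=\vartheta\int (u^*)^2$, and $u^*$ vanishes outside a ball of measure $|\Omega|/\vartheta$. Both claims follow.
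\end{proof}

\section{Global analysis of the spherical sector}\label{sec:sector}

\subsection{Volume growth from the Faber--Krahn inequality}
Let $d:\cone\to[0,\infty)$ be locally Lipschitz, and assume that
\begin{equation}\label{eq:d}
|\nabla d|\le1\text{ a.e.},\qquad\inf d=0,\qquad \{d<t\}\text{ is bounded and }|\{d=t\}|=0\text{ for all }t\ge0 .
\end{equation}
Define $R(t)$ by
\[
|\{d<t\}|=\Theta_D\,\omega_N R(t)^N .
\]
Then $R$ is continuous, nondecreasing and unbounded, $R(0)=0$, and $R(t)>0$ for $t>0$.

An isoperimetric inequality with $\vartheta=\Theta_D$ would give $R'\ge1$. The Faber--Krahn inequality gives an averaged substitute. Let $G=-U'$ on $[0,1)$ and $G=0$ on $[1,\infty)$, and put $k(s)=s^{N-1}G(s)^2$.

\begin{lemma}\label{lem:onescale}
For every $\rho>0$,
\[
\int_0^\infty k\Big(\frac{R(t)}\rho\Big)\,dt\le\frac\rho2=\int_0^\infty k\Big(\frac t\rho\Big)\,dt .
\]
\end{lemma}

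\begin{proof}
The equality comes from \eqref{eq:U}. Replacing $d(x)$ by $d(\rho x)/\rho$ replaces $R(t)$ by $R(\rho t)/\rho$, so we may take $\rho=1$.

Put $c=\Theta_DN\omega_N$. If $t_s$ is the first point where $R=s$, then $\{R\circ d<s\}=\{d<t_s\}$ has measure $\Theta_D\omega_Ns^N$. Hence $R\circ d$ pushes Lebesgue measure forward to $c\,s^{N-1}ds$. Consider
\[
z(x)=U(R(d(x))),\qquad w(x)=\int_{d(x)}^\infty G(R(t))\,dt .
\]
The function $w$ is locally Lipschitz and satisfies $|\nabla w|\le G(R\circ d)$ a.e. It vanishes outside the bounded set $\{d<t_1\}$, whose measure is $\Theta_D\omega_N$. By \eqref{eq:FK} and \eqref{eq:U},
\[
j^2\int_{\cone}w^2\le\int_{\cone}|\nabla w|^2\le\frac c2=j^2\int_{\cone}z^2 .
\]
The Cauchy--Schwarz inequality therefore gives $j^2\int wz\le c/2$.

On the other hand, $\{d<t\}$ contains $\{R\circ d<R(t)\}$ and has the same measure. So when $R(t)<1$, the equation in \eqref{eq:U} yields
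\[
j^2\int_{\{d<t\}}z\,dx=c\,j^2\int_0^{R(t)}U(s)s^{N-1}\,ds=c\,R(t)^{N-1}G(R(t)).
\]
By Fubini's theorem,
\[
\frac c2\ge j^2\int_{\cone}wz\,dx=\int_0^\infty G(R(t))\Big(j^2\int_{\{d<t\}}z\,dx\Big)dt=c\int_0^\infty k(R(t))\,dt .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:allscales}
If $\liminf_{t\to0^+}R(t)/t>1$ and $R(t)-t\to\beta\in\R$ as $t\to\infty$, then $\beta>0$.
\end{lemma}

\begin{proof}
Let $K(s)=\int_s^\infty k(\tau)\,d\tau/\tau$. This function is Lipschitz and nonincreasing on $[0,\infty)$. It vanishes on $[1,\infty)$, and $\int_0^\infty K=\int_0^\infty k=1/2$. For $a,L>0$ we have $\int_0^Lk(a/\rho)\,d\rho/\rho=K(a/L)$. Therefore
\[
I(L):=\int_0^\infty\Big[K\Big(\frac tL\Big)-K\Big(\frac{R(t)}L\Big)\Big]dt
=\int_0^L\Big(\frac\rho2-\int_0^\infty k\Big(\frac{R(t)}\rho\Big)dt\Big)\frac{d\rho}\rho ,
\]
and $I$ is nondecreasing by Lemma \ref{lem:onescale}.

Choose $\alpha>1$ and $L_0>0$ such that $R(t)\ge\alpha t$ for $t\le L_0$. Then $K(R(t)/L_0)\le K(\alpha t/L_0)$ for all $t$, since both sides vanish for $t\ge L_0$. Hence $I(L_0)\ge(1-1/\alpha)L_0/2>0$.

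To find the limit at infinity, write
\[
I(L)=\int_0^\infty L\Big[K(s)-K\Big(s+\frac{R(Ls)-Ls}{L}\Big)\Big]ds .
\]
The number $M=\sup_t|R(t)-t|$ is finite. The integrand is bounded by $M\|K'\|_\infty$, vanishes for $s>1+M/L$, and tends to $-\beta K'(s)$ for $s\notin\{0,1\}$. By dominated convergence, $\beta K(0)=\lim_{L\to\infty}I(L)\ge I(L_0)>0$.
\end{proof}

\subsection{Cones in which the sector is optimal}
For $e\in\overline D$, set $\delta_e(q)=\min\{\dist_D(e,q),\pi\}$.

\begin{theorem}\label{thm:hemisphere}
Let $D$ be a smooth domain that is not a hemisphere. If $\Omega_D$ is a minimizer, then
\begin{equation}\label{eq:cos}
\int_D\cos\delta_e\,d\sigma>0\qquad\text{for every }e\in\overline D .
\end{equation}
In particular, $\diam D<\pi$, and $\overline D$ lies in the open hemisphere $\{e: e\cdot b_D>0\}$, where $b_D=\int_Dq\,d\sigma(q)$.
\end{theorem}

\begin{proof}
Fix $e\in\overline D$, write $\delta=\delta_e$, and define
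\[
d(rq)=\big((r-\cos\delta(q))^2+\sin^2\delta(q)\big)^{1/2}=\big((r-1)^2+2r(1-\cos\delta(q))\big)^{1/2}.
\]
This function is locally Lipschitz. Since $|\nabla_{\sphere}\delta|\le1$,
\[
|\nabla d|^2=\frac{(r-\cos\delta)^2+\sin^2\delta\,|\nabla_{\sphere}\delta|^2}{d^2}\le1\quad\text{a.e.}
\]
Each ray from $O$ meets a level set of $d$ in at most two points, so the level sets are negligible. Moreover $\cos\delta(q)\le e\cdot q$, so $d(x)\ge|x-e|$. As $\partial D$ is smooth, the ratio of $\delta(q)$ to the spherical distance from $e$ to $q$ tends to $1$ when $q\to e$. Hence $d(x)/|x-e|\to1$ when $x\to e$.

It follows that \eqref{eq:d} holds. Since $\Theta_D=\theta_D$ by hypothesis, it also follows that
\begin{equation}\label{eq:small}
\lim_{t\to0^+}\Big(\frac{R(t)}t\Big)^N=
\begin{cases}1/\theta_D&\text{if }e\in D,\\ 1/(2\theta_D)&\text{if }e\in\partial D.\end{cases}
\end{equation}
For $t>1$, the inequality $d(rq)<t$ is equivalent to $r<\cos\delta+\sqrt{t^2-\sin^2\delta}$. Using $\Theta_D=\theta_D$ again, we obtain
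\[
R(t)^N=\frac1{\sigma(D)}\int_D\Big(\cos\delta+\sqrt{t^2-\sin^2\delta}\Big)^Nd\sigma,
\qquad\text{so}\qquad
\lim_{t\to\infty}(R(t)-t)=\frac1{\sigma(D)}\int_D\cos\delta\,d\sigma .
\]

If $e\in D$, then \eqref{eq:small} and Lemma \ref{lem:allscales} give $e\cdot b_D\ge\int_D\cos\delta_e\,d\sigma>0$. Thus $D$ is contained in a hemisphere. Since it is a smooth domain different from that hemisphere, $\theta_D<1/2$. By \eqref{eq:small}, Lemma \ref{lem:allscales} now applies to $e\in\partial D$ as well. This proves \eqref{eq:cos} and shows that $e\cdot b_D>0$ on $\overline D$.

Finally, if $\dist_D(e,e')\ge\pi$ for some $e,e'\in\overline D$, then $\delta_e+\delta_{e'}\ge\pi$ in $D$. Hence $\cos\delta_e+\cos\delta_{e'}\le0$, which contradicts \eqref{eq:cos}.
\end{proof}

\begin{remark}
Both geometric conclusions are optimal. The sector over any cap smaller than a hemisphere is a minimizer, by \cite{LP} and Lemma \ref{lem:symm}.

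If sectors minimize the relative \emph{perimeter} at fixed volume, then \eqref{eq:iso} holds with $\vartheta=\theta_D$, and so $\Theta_D=\theta_D$. Theorem \ref{thm:hemisphere} therefore holds for the isoperimetric problem too.
\end{remark}

\subsection{Stable sectors that are not optimal}
By \cite[Theorem 3.16]{A}, the sector is stable when $\mu_1>N-1$. No lower bound on $\mu_1$ makes it a minimizer.

\begin{prop}\label{prop:largemu}
For every $N\ge3$ there are smooth domains $D_M$, $M\ge3$, diffeomorphic to a ball and containing two antipodal points, such that $\theta_{D_M}\to0$ and $\mu_1(D_M)\to\infty$ as $M\to\infty$. The sector $\Omega_{D_M}$ is not a minimizer.
\end{prop}

\begin{proof}
For $s\in\R$ and $y\in\R^{N-2}$ with $|y|\le1/2$, put
\begin{equation}\label{eq:Psi}
\Psi(s,y)=\big(\sqrt{1-|y|^2}\cos s,\ \sqrt{1-|y|^2}\sin s,\ y\big)\in\sphere .
\end{equation}
Let $B$ be the unit ball of $\R\times\R^{N-2}$, let $T(t,z)=\Psi(2t,M^{-1}e^{-Mt^2}z)$, and let $D_M=T(B)$. The map $T$ embeds $\overline B$ smoothly, and $D_M$ contains the antipodal points $T(\pm\pi/4,0)$. By Theorem \ref{thm:hemisphere}, the sector is not a minimizer.

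Below, all constants depend only on $N$. On $B$ we have $|\partial_tT|\le C$ and $|\nabla_zT|\le C/M$. The pull-back of $M^{N-2}\sigma$ is bounded above and below by constant multiples of
\[
d\gamma=e^{-(N-2)Mt^2-|z|^2}\,dt\,dz .
\]
In particular, $\theta_{D_M}\to0$. The Brascamp--Lieb inequality \cite{BL} states that
\[
\min_{c\in\R}\int(g-c)^2e^{-W}\le\int\big((D^2W)^{-1}\nabla g\cdot\nabla g\big)e^{-W}
\]
on a convex set where $D^2W>0$. Applied to $g=f\circ T$ with $f\in C^1(\overline{D_M})$, it gives
\[
\min_{c}\int_B(g-c)^2d\gamma\le\int_B\Big(\frac{(\partial_tg)^2}{2(N-2)M}+\frac{|\nabla_zg|^2}{2}\Big)d\gamma\le\frac CM\int_B|\nabla_{\sphere}f|^2\circ T\,d\gamma .
\]
Hence $\mu_1(D_M)\ge M/C'$.
\end{proof}

\section{Existence and nonexistence of minimizers}\label{sec:existence}

By Theorem \ref{thm:A}(ii), existence follows once some set does strictly better than a half-ball.

\begin{prop}\label{prop:curvature}
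If $H(q)\ge0$ at a non-flat point $q\in\partial D$, then $\Theta_D<1/2$.
\end{prop}

\begin{proof}
The principal curvatures of $\partial\cone$ at $q$ are $\kappa_1(q),\dots,\kappa_{N-2}(q)$ and $0$. In suitable orthonormal coordinates $(x',x_N)$ centred at $q$, the cone is therefore locally $\{x_N>g(x')\}$, where
\[
g=P_2+P_3+O(|x'|^4),\qquad P_2(x')=\frac12\sum_{i=1}^{N-2}\kappa_i(q)x_i^2\not\equiv0,
\]
and $P_3$ is a homogeneous cubic. Put $g_\eps(x')=g(\eps x')/\eps$. For small $\eps$, we identify $\cone\cap B_1(q/\eps)$, by a rigid motion, with
\[
A_\eps=\{x\in B_1: x_N>g_\eps(x')\}.
\]
The Dirichlet condition is imposed only on $\partial B_1$.

Write points of the unit sphere as $(\xi\cos\phi,\sin\phi)$, with $\xi\in\mathbb S^{N-2}$ and $|\phi|\le\pi/2$. For small $\eta>0$, the implicit function theorem shows that the condition $\sin\phi>g_\eta(\xi\cos\phi)$ is equivalent to $\phi>\phi_\eta(\xi)$, where
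\[
\phi_\eta(\xi)=\eta P_2(\xi)+\eta^2P_3(\xi)+O(\eta^3).
\]
Since $P_3$ is odd, this part of the sphere has area
\[
\int_{\mathbb S^{N-2}}\int_{\phi_\eta(\xi)}^{\pi/2}\cos^{N-2}\phi\,d\phi\,d\xi=\frac{N\omega_N}2-h\eta+O(\eta^3),
\qquad h=\int_{\mathbb S^{N-2}}P_2\,d\xi=\frac{\omega_{N-1}}2H(q).
\]
Taking $\eta=\eps s$ and integrating in $s$, we get, for every bounded measurable $f$,
\[
\int_{A_\eps}f(|x|)\,dx=\frac{N\omega_N}2\int_0^1f(s)s^{N-1}ds-h\eps\int_0^1f(s)s^N ds+O(\eps^3).
\]
Let $Q_\eps(w)=\int_{A_\eps}(|\nabla w|^2-j^2w^2)\,dx$, and write $U$ also for $U(|x|)$. By \eqref{eq:U},
\begin{equation}\label{eq:expansion}
|A_\eps|=\frac{\omega_N}2-\frac{h\eps}{N+1}+O(\eps^3),\qquad Q_\eps(U)=-ah\eps+O(\eps^3),
\end{equation}
where
\[
a=\int_0^1(U'^2-j^2U^2)s^N ds=\int_0^1s\,(s^{N-1}UU')'\,ds=-\int_0^1s^{N-1}UU'\,ds>0 .
\]
If $H(q)>0$, then $|A_\eps|<\omega_N/2$ and $\lambda_1(A_\eps)<j^2$ for small $\eps$, so $\F(A_\eps)<1/2$.

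Now suppose that $H(q)=0$. Then \eqref{eq:expansion} has no terms of order $\eps$ or $\eps^2$. We gain a term of order $\eps^2$ from the failure of the Neumann condition for $U$. Take $\chi\in C_c^\infty(B_1)$ with $\chi\ge0$ and $\chi(0)>0$, and set $\varphi(x)=\chi(x)P_2(x')$. Note that $U'(|x|)/|x|$ is smooth in $B_1$, and that $x'\cdot\nabla g_\eps-g_\eps=\eps P_2+O(\eps^2)$. Green's formula gives
\[
\int_{A_\eps}(\nabla U\cdot\nabla\varphi-j^2U\varphi)\,dx
=\int\Big[\varphi(x)\frac{U'(|x|)}{|x|}\Big]_{x_N=g_\eps(x')}(x'\cdot\nabla g_\eps-g_\eps)\,dx'=-b\eps+O(\eps^2),
\]
with
\[
b=\int\chi(x',0)\frac{|U'(|x'|)|}{|x'|}P_2(x')^2\,dx'>0 .
\]
Choose $C>0$ with $Q_\eps(\varphi)\le C$ for all small $\eps$, and let $t=b/C$. Then
\[
Q_\eps(U+t\eps\varphi)\le(-2bt+Ct^2)\eps^2+O(\eps^3)=-\frac{b^2}C\eps^2+O(\eps^3).
\]
Thus $\lambda_1(A_\eps)\le j^2-c\eps^2$ for some $c>0$, while $|A_\eps|=\omega_N/2+O(\eps^3)$. Again $\F(A_\eps)<1/2$ for small $\eps$.
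\end{proof}

\begin{theorem}\label{thm:existence}
Let $D$ be a smooth domain that is not a hemisphere. Suppose that $\theta_D\le1/2$, or that $H\ge0$ at some non-flat point of $\partial D$. Then $\Theta_D<1/2$, and \eqref{eq:min} has a solution for every $m>0$.
\end{theorem}

\begin{proof}
If $\theta_D<1/2$, use $\Theta_D\le\theta_D$. If $\theta_D=1/2$, the compact set $\overline D$ lies in no open hemisphere, so $\Theta_D<\theta_D$ by Theorem \ref{thm:hemisphere}. The remaining case is Proposition \ref{prop:curvature}. Theorem \ref{thm:A}(ii) then gives a minimizer.
\end{proof}

For the opposite direction we use the following result. Let $\mathcal C\subset\R^N$ be closed and convex with nonempty interior, and let $E\subset\R^N\setminus\mathcal C$ have finite positive measure. Then
\[
\Per(E;\R^N\setminus\mathcal C)\ge N(\omega_N/2)^{1/N}|E|^{1-1/N},
\]
by Choe, Ghomi and Ritor\'e \cite{CGR}. Equality holds only if $E$ is a half-ball whose flat face lies in $\partial\mathcal C$, by Fusco and Morini \cite[Theorem 1.2]{FM}.

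\begin{prop}\label{prop:convex}
If $\R^N\setminus\cone$ is convex, then $\Theta_D=1/2$. Up to null sets, the minimizers are exactly the half-balls in $\cone$ whose flat face lies in $\partial\cone$. In particular, there is no minimizer unless $\partial D$ contains an open piece of a great sphere.
\end{prop}

\begin{proof}
Lemma \ref{lem:symm} with $\vartheta=1/2$ and Theorem \ref{thm:A}(ii) give $\Theta_D=1/2$, so these half-balls are minimizers. Conversely, let $\Omega$ be a minimizer. By Lemma \ref{lem:symm} and the equality case above, $\{u_\Omega>t_n\}$ is such a half-ball for some sequence $t_n\downarrow0$. Since $\Omega$ is bounded, the centres, radii and axes converge along a subsequence. Hence $\Omega=\bigcup_n\{u_\Omega>t_n\}$ is such a half-ball as well.
\end{proof}

\section{Asymmetry and multiplicity of minimizers}\label{sec:qual}

\subsection{Absence of radial symmetry}
We call a minimizer $\Omega$ \emph{non-radial} if there is no $p\in\R^N$ such that $u_\Omega|_\Omega$ is a function of $|x-p|$, and no nonempty open piece of $\Greg$ lies on a sphere.

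\begin{prop}\label{prop:nonradial}
If
\begin{equation}\label{eq:strict}
\Theta_D<\min\{\theta_D,1/2\},
\end{equation}
then every minimizer $\Omega$ is non-radial and satisfies $\haus(\Gamma_\Omega)>0$.
\end{prop}

\begin{proof}
Write $u=u_\Omega$ and $\lambda=\lambda_1(\Omega)$. If $\haus(\Gamma_\Omega)=0$, then $u$ has zero trace on $\partial\cone$. The Faber--Krahn inequality in $\R^N$ then gives $\F(\Omega)\ge1$, which is false.

If an open piece of $\Greg$ lies on a sphere centred at $p$, then on it $u$ has the Cauchy data of a radial solution of $-\Delta v=\lambda v$ in $\R^N\setminus\{p\}$. By unique continuation, $u=v$ in the connected set $\Omega\setminus\{p\}$. (This argument is used in \cite{MPV}, following Henrot and Oudet.) It therefore suffices to rule out $u=f(|x-p|)$ in $\Omega$.

Assume that $u$ has this form. Let $a$ and $b$ be the infimum and the supremum of $|x-p|$ on $\Omega$, and let $A=\{a<|x-p|<b\}$. Since $\Omega$ is connected, we have $f>0$ and $(s^{N-1}f')'=-\lambda s^{N-1}f$ on all of $(a,b)$. In particular, $f'$ has at most one zero. By continuity of $u$, we have $\Gz\cap A=\emptyset$, so $\chi_\Omega$ is locally constant in $A\setminus\partial\cone$. Hence $\varphi\chi_\Omega\in H_0^1(\Omega;\cone)$ for every $\varphi\in C_c^\infty(A)$. Testing the equation with this function gives
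\[
\int_{\sphere}\int_a^b\chi_\Omega(p+s\xi)\,\partial_s\big(s^{N-1}f'(s)\varphi(p+s\xi)\big)\,ds\,d\sigma(\xi)=0 .
\]
So, up to null sets, $\chi_\Omega(p+s\xi)$ does not depend on $s$ in any interval where $f'\ne0$.

Every sphere meets $\partial\cone$ in an $\haus$-null set, because it meets each ray of $\partial\cone$ at most twice. Thus $\chi_\Omega$ is constant near almost every point of each sphere $\partial B_s(p)\subset A$, and it cannot jump at a zero of $f'$. We conclude that, up to a null set,
\[
\Omega=\{p+s\xi:\ a<s<b,\ \xi\in D'\}\qquad\text{for some }D'\subset\sphere\text{ with }\sigma(D')>0 .
\]

For $s=b$, and for $s=a$ if $a>0$, the sphere $\partial B_s(p)$ then meets $\partial\Omega$ in a set of positive area, and so contains a point of $\Greg$. By Theorem \ref{thm:A}(iii), $f(s)=0$ and $f'(s)^2=2\lambda/(N|\Omega|)$ at these radii. But
\[
(f'^2+\lambda f^2)'=-2(N-1)f'^2/s,
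\]
so $f'^2+\lambda f^2$ is strictly decreasing. Therefore $a=0$ and $p\in\overline{\cone}$. Since $\nabla u\in L^2$, the function $f$ is the solution that is regular at $0$, and so $\lambda=j^2/b^2$. It follows that
\[
\Theta_D=\frac{|\Omega|}{\omega_Nb^N}=\frac{|\Omega\cap B_s(p)|}{\omega_Ns^N}\qquad\text{for }0<s<b .
\]
For small $s$, the set $(\cone\cap B_s(p))\setminus\{p\}$ is connected and meets $\Omega$ but not $\Gz$. It is therefore contained in $\Omega$. So $\Theta_D$ is the density of $\cone$ at $p$, which is $1$, $1/2$ or $\theta_D$. This contradicts \eqref{eq:strict}.
\end{proof}

\subsection{Failure of uniqueness}

\begin{prop}\label{prop:multiplicity}
For all $N\ge3$ and $\ell\ge1$ there is a smooth domain $D$ satisfying \eqref{eq:strict} for which \eqref{eq:min} has at least $2^\ell$ distinct, mutually congruent solutions.
\end{prop}

\begin{proof}
Let $\mathcal G$ be the cyclic group of order $2^\ell$ of rotations in the $(x_1,x_2)$-plane, and let $\iota\in\mathcal G$ be the rotation by $\pi$. With $\Psi$ as in \eqref{eq:Psi} and $M\in\mathbb N$, the closed curve
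\[
s\mapsto\Psi\big(s,\tfrac14\sin(2^\ell Ms)\,e_1\big)
\]
is embedded and $\mathcal G$-invariant, and it contains two antipodal points. Its length $L$ tends to infinity with $M$. Let $D$ be a thin tubular neighbourhood of this curve. Then $\theta_D<1/2$, and \eqref{eq:strict} holds by Theorem \ref{thm:hemisphere}. So a minimizer $\Omega$ exists; write $u=u_\Omega$.

Define $\tau:D\to\R/2\pi\mathbb Z$ as $2\pi/L$ times the arclength parameter of the nearest point of the curve, and extend it to $\cone$ by $\tau(rq)=\tau(q)$. Then $\tau\circ\iota=\tau+\pi$. If the neighbourhood is thin enough, then $|\nabla\tau(x)|\le4\pi/(L|x|)$.

Suppose that $\iota(\Omega)=\Omega$ up to a null set. Then each of the four functions $u(\cos\tau)^\pm$, $u(\sin\tau)^\pm$ is non-zero on a set of measure at most $|\Omega|/2$. Apply \eqref{eq:FK} to each of them and add. Using Hardy's inequality along rays, we get
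\[
2^{2/N}\lambda_1(\Omega)\le\int_{\cone}\big(|\nabla u|^2+u^2|\nabla\tau|^2\big)dx\le\Big(1+\frac{64\pi^2}{(N-2)^2L^2}\Big)\lambda_1(\Omega).
\]
This fails for large $L$, so $\iota$ does not preserve $\Omega$. Every nontrivial subgroup of $\mathcal G$ contains $\iota$, so the orbit of $\Omega$ has $2^\ell$ elements.
\end{proof}

\section{Non-radial solutions of the overdetermined problem}\label{sec:conclusion}

We can now state the main result. Hypothesis \eqref{eq:old} is the first alternative of case (i).

\begin{theorem}\label{thm:main}
Let $N\ge3$, and let $D\subset\sphere$ be a smooth domain satisfying one of the following conditions:
\begin{enumerate}[label=(\roman*)]
\item $\theta_D<1/2$, and either $\mu_1<N-1$, or $\overline D$ lies in no open hemisphere, or $\diam D\ge\pi$;
\item $\theta_D=1/2$, and $D$ is not a hemisphere;
\item $\theta_D>1/2$, and $H\ge0$ at some non-flat point of $\partial D$.
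\end{enumerate}
Then \eqref{eq:min} has a solution for every $m>0$, and every solution $\Omega$ is a non-radial bounded domain with $\haus(\Gamma_\Omega)>0$. Its relative boundary $\Gz$ is analytic outside an $\haus$-null set, and $u_\Omega$ solves \eqref{eq:overdet}, the last condition holding on the analytic part.
\end{theorem}

\begin{proof}
In all cases $\Theta_D<1/2$, by Theorem \ref{thm:existence}. In cases (ii) and (iii), this is \eqref{eq:strict}. In case (i), \eqref{eq:strict} follows from Theorem \ref{thm:A}(i) or from Theorem \ref{thm:hemisphere}. Given \eqref{eq:strict}, all the assertions follow from Theorem \ref{thm:A}(ii),(iii) and Proposition \ref{prop:nonradial}.
\end{proof}

The last theorem describes what happens when the measure condition in \eqref{eq:old} is simply deleted. We use the $C^1$ topology on smooth domains, in which the domains near $D$ are its images under diffeomorphisms of $\sphere$ that are $C^1$-close to the identity.

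\begin{theorem}\label{thm:sharp}
Let $N\ge3$, and let $\mathcal U$ be the set of smooth domains with $\mu_1<N-1$.
\begin{enumerate}[label=(\roman*)]
\item For every $\theta\in(1/2,1)$ there is $D\in\mathcal U$ with $\theta_D=\theta$ for which \eqref{eq:min} has no solution.
\item The conclusion of Theorem \ref{thm:main} holds on an open dense subset of $\mathcal U$.
\item Let $N=3$, and let $D$ be a simply connected smooth domain. Suppose that $\mu_1<2$, or that $\overline D$ lies in no open hemisphere, or that $\diam D\ge\pi$. Then a non-radial minimizer exists if and only if $\R^3\setminus\cone$ is not convex. In that case the whole conclusion of Theorem \ref{thm:main} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Take the cap $D=\{q_N>\cos\alpha\}$, with $\alpha\in(\pi/2,\pi)$ chosen so that $\theta_D=\theta$. By Proposition \ref{prop:convex}, there is no minimizer. The function $\psi(q)=q_1$ has mean zero on $D$. It satisfies $-\Delta_{\sphere}\psi=(N-1)\psi$, and $\partial_\nu\psi=\psi\cot\alpha$ on $\partial D$. Hence
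\[
\int_D\big(|\nabla_{\sphere}\psi|^2-(N-1)\psi^2\big)\,d\sigma=\cot\alpha\int_{\partial D}\psi^2\,d\mathcal H^{N-2}<0,
\]
and $\mu_1<N-1$.

(ii) If $\Phi$ tends to the identity of $\sphere$ in $C^1$, then the differential of $rq\mapsto r\Phi(q)$ tends uniformly to the identity. A change of variables in the Rayleigh quotients shows that $\Theta_D$, $\theta_D$ and $\mu_1(D)$ depend continuously on $D$. So $\mathcal U$ is open, and \eqref{eq:strict} is an open condition.

For density, take $D\in\mathcal U$, and write it in a chart near a boundary point as the region above a graph. Add $\Lambda\eps^2\zeta(y/\eps)$ to the graph, where $\zeta\in C_c^\infty(\R^{N-2})$ equals $|y|^2$ near $0$. For a large fixed $\Lambda$, the new domains have a boundary point with $H>0$, and they tend to $D$ in $C^1$ as $\eps\to0$. For small $\eps$ they belong to $\mathcal U$, so they satisfy \eqref{eq:strict} by Proposition \ref{prop:curvature} and Theorem \ref{thm:A}(i).

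(iii) If $\R^3\setminus\cone$ is convex, then any minimizer is a half-ball, by Proposition \ref{prop:convex}. Suppose that it is not convex; in particular, $D$ is not a hemisphere. The set $\mathbb S^2\setminus D$ is a closed disc, whose boundary has geodesic curvature $-H$ with respect to its inner normal. It is classical that a smooth spherical disc with nonnegative boundary curvature is convex, that is, it spans a convex cone. Hence $H>0$ somewhere, and $\Theta_D<1/2$ by Proposition \ref{prop:curvature}. Also $\Theta_D<\theta_D$, by Theorem \ref{thm:A}(i) or Theorem \ref{thm:hemisphere}. So \eqref{eq:strict} holds.
\end{proof}

\begin{remark}
The thresholds in Theorem \ref{thm:main} cannot be moved. In case (i), small caps that approach a hemisphere show that $\pi$ cannot be lowered. Caps slightly larger than a hemisphere show that case (ii) extends to no $\theta_D>1/2$, and that $H\ge0$ cannot be replaced by $H\ge-\eps$ in case (iii). Flat points must be excluded from case (iii) as well. Indeed, the cone
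\[
\{x_N>-(x_1^4+\dots+x_{N-1}^4)^{1/4}\}
\]
has flat boundary points, but it has no minimizer, by Proposition \ref{prop:convex}.
\end{remark}

\begin{remark}\label{rem:open}
The following questions are not settled here.
\begin{enumerate}[label=\roman*)]
\item Non-minimizing solutions. Theorem \ref{thm:sharp}(i) concerns minimizers only. We do not know whether $\mu_1<N-1$ always gives a non-radial solution of \eqref{eq:overdet}. By Theorem \ref{thm:main}, the only cones left are those with $\theta_D>1/2$ and $H<0$ at every non-flat point.
\item Minimizers in these remaining cones. Both behaviours occur. Large caps give no minimizer. The band $\{|q_N|<h\}$ also has $H<0$, but it satisfies \eqref{eq:strict} when it covers half of the sphere, and by continuity for slightly larger $h$.
\item Small domains. We have no characterization of the domains inside a hemisphere, with $\mu_1\ge N-1$ and satisfying \eqref{eq:cos}, for which the sector is optimal.
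\end{enumerate}
\end{remark}

\end{document}
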